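# Armstrong codes: f(q,3) for all q ≥ 5 and the asymptotics of f(q,4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(q,k)$ be the maximum length of a $q$-ary code in which any two words agree in at most $k-1$ coordinates and every set of $k-1$ coordinates is the agreement set of two words. Chee, Zhang and Zhang proved that $f(q,3)=3q-1$ for $q\ge5$, except possibly for $q\in\{14,16,20\}$. We remove all three exceptions. We then solve the next case asymptotically, proving $f(q,4)=(3+o(1))q$. The previous lower bound was $(1-o(1))q$. We also show that the second term of the upper bound $3q+\sqrt q+O(1)$ has the right order for infinitely many $q$. For every fixed $k\ge5$ we improve the leading constants of both the lower and the upper bound.

## 1. Known and new results

The *agreement set* of two words is the set of coordinates in which they are equal. A *$(q,k,n)$-Armstrong code* is a code of length $n$ over an alphabet of at most $q$ symbols such that

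- any two distinct codewords agree in at most $k-1$ coordinates;
- every set of $k-1$ coordinates is the agreement set of two distinct codewords.

These are the database tables, with domains of size $q$, whose minimal keys are exactly the $k$-sets of attributes. Let $f(q,k)$ be the largest $n$ for which such a code exists. It is nondecreasing in $q$.

### Previous results

Katona, Sali and Schewe [6] proved that $f(q,2)=\binom{q+1}2$ and $f(q,3)\le 3q-1$. The main theorem of Chee, Zhang and Zhang [2] is
$$f(q,3)=3q-1\qquad\text{for } q\ge5,\ q\notin\{14,16,20\}.$$
For odd $q$ this also follows from earlier designs of Gronau et al., as explained in [2]. It is also known that $f(2,3)=4$, $f(3,3)=7$ and $f(4,3)\in\{10,11\}$ [2].

For fixed $k\ge4$ and large $q$, the best bounds we know of are the following.

- $f(q,k)\ge q+1$ for prime powers $q$. This comes from Reed–Solomon codes and is credited in [2] to Etzion.
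- $f(q,4)\le3q+\sqrt q+O(1)$, and $f(q,k)\le(k-1)q$ for $k\ge5$, $q\ge6$ ([6]; see [2, Theorem 1]).

The opposite regime, with $q$ fixed and $k\to\infty$, is studied in [1, 7] and is not considered here.

### New results

**Theorem 1.** $f(q,3)=3q-1$ for every $q\ge5$.

**Theorem 2.** $f(q,4)=(3+o(1))q$ as $q\to\infty$. More precisely:

(a) If $3q-2$ is a prime power, then $f(q,4)\ge3q-1$.

(b) If $s\ge4$ is a power of $4$ and $q=(4s^2-s+3)/3$, then $f(q,4)\ge3q+s-2$.

Consequently,
$$\frac{\sqrt3}2\le\limsup_{q\to\infty}\frac{f(q,4)-3q}{\sqrt q}\le1 .$$

**Theorem 3.**

(a) If $2q-1$ is a prime power and $2\le k\le 2q-1$, then $f(q,k)\ge2q-1$. Hence $f(q,k)\ge(2-o(1))q$ for every fixed $k$.

(b) As $q\to\infty$ we have $f(q,5)\le(\gamma+o(1))q$, where $\gamma=\frac12\big(3+\sqrt{9+8\sqrt3}\big)<3.9$. For fixed $k\ge6$,
$$f(q,k)\le\Big(\Big\lfloor \frac{k+3}2\Big\rfloor+o(1)\Big)q .$$

Together these results show that $f(q,k)\sim(k-1)q$ holds exactly for $k=3$ and $k=4$.

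The three exceptions in [2] are of two kinds. For even $q$, the recursive construction there uses a group divisible design with block size $4$ and type $2^u17^1$, where $u=(3q-18)/2$. Such a design requires $u\ge18$, so the cases $q=14$ and $q=16$ need new constructions. For $q=20$ the required design was merely missing from the tables used in [2]. Later work on these designs (see [4] and its references) may well supply it, so we claim no priority for that one value. We give a direct construction for it too.

All constructions below are explicit and can be checked by hand.

## 2. Proof of Theorem 1

A partition *covers* a pair of points if the pair lies in one of its parts. Two partitions *meet* if they cover a common pair. Following [2], an *extorthogonal double cover* $E(q)$ is a family of $3q-1$ partitions of a $3q$-set into triples such that

1. every pair of points is covered by exactly two of the partitions;
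2. every two of the partitions meet.

Given an $E(q)$, number the triples of each partition from $1$ to $q$. Assign to each point the word that lists the numbers of the triples containing it. Conditions 1 and 2 say that these words form a $(q,3,3q-1)$-Armstrong code.

We use two published facts: $f(q,3)\le3q-1$ [6], and an $E(q)$ exists for every $q\ge5$ other than $14,16,20$ [2, Theorem 3]. It therefore suffices to construct $E(14)$, $E(16)$ and $E(20)$.

Throughout this section, $x_i$ denotes the ordered pair $(x,i)$, with $i\in\mathbb Z_3$.

### 2.1. The case q = 14

Let $G=\{x_i:x\in\mathbb Z_{13},\ i\in\mathbb Z_3\}$ be the nonabelian group of order $39$ with product
$$x_i\cdot y_j=(x+9^iy)_{i+j}.$$
For $g=x_i$ and $h=y_j$ we have
$$g^{-1}h=\big(3^i(y-x)\big)_{j-i},\qquad hg^{-1}=\big(y-9^{\,j-i}x\big)_{j-i}.\tag{1}$$
The set
$$\Delta=\{1_0,\dots,6_0\}\cup\{0_1,\dots,12_1\}$$
contains exactly one of $d,d^{-1}$ for each nonidentity $d\in G$. So each pair of elements of $G$ can be written uniquely as $\{g,gd\}$ with $d\in\Delta$. We call $d$ its *type*.

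The point set is $G\cup\{\infty_1,\infty_2,\infty_3\}$. The group $G$ acts on it by left multiplication, fixing each $\infty_i$. Let $P$ be the following partition of the $42$ points:
$$
\begin{array}{lll}
\{6_0,4_1,12_1\}&\{5_1,10_2,12_2\}&\{2_2,4_0,10_0\}\\
\{2_0,7_1,11_1\}&\{6_1,7_2,8_2\}&\{5_2,8_0,11_0\}\\
\{7_0,1_1,10_1\}&\{8_1,3_2,4_2\}&\{11_2,9_0,12_0\}\\
\{5_0,2_1,6_2\}&\{1_0,3_0,0_1\}&\\
\{\infty_1,3_1,9_1\}&\{\infty_2,9_2,1_2\}&\{\infty_3,0_2,0_0\}.
\end{array}
$$
The elements $0_1$ and $4_1$ have order $3$. For $d\in\{0_1,4_1\}$, let $R_d$ be the partition consisting of $\{\infty_1,\infty_2,\infty_3\}$ and the left cosets of $\langle d\rangle$. The pairs in $G$ covered by $R_d$ are exactly those of type $d$.

We claim that the $39$ partitions $tP$ ($t\in G$), together with $R_{0_1}$ and $R_{4_1}$, form an $E(14)$. The table lists all $36$ pairs in $G$ covered by $P$. Each entry follows from (1).

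| type $d$ | $(g,gd)$ | $(h,hd)$ | $hg^{-1}$ |
|---|---|---|---|
| $1_0$ | $(11_1,7_1)$ | $(1_1,10_1)$ | $3_0$ |
| $2_0$ | $(1_0,3_0)$ | $(12_1,4_1)$ | $3_1$ |
| $3_0$ | $(8_0,11_0)$ | $(9_0,12_0)$ | $1_0$ |
| $4_0$ | $(4_2,3_2)$ | $(8_2,7_2)$ | $4_0$ |
| $5_0$ | $(3_1,9_1)$ | $(10_2,12_2)$ | $9_1$ |
| $6_0$ | $(9_2,1_2)$ | $(4_0,10_0)$ | $1_1$ |
| $0_1$ | $(0_2,0_0)$ | none | |
| $1_1$ | $(8_1,4_2)$ | $(5_2,8_0)$ | $11_1$ |
| $2_1$ | $(5_1,10_2)$ | $(5_2,11_0)$ | $12_1$ |
| $3_1$ | $(7_0,10_1)$ | $(6_1,7_2)$ | $8_1$ |
| $4_1$ | $(6_2,5_0)$ | none | |
| $5_1$ | $(2_2,4_0)$ | $(2_0,7_1)$ | $10_1$ |
| $6_1$ | $(6_0,12_1)$ | $(6_1,8_2)$ | $4_1$ |
| $7_1$ | $(2_2,10_0)$ | $(7_0,1_1)$ | $2_1$ |
| $8_1$ | $(5_1,12_2)$ | $(11_2,9_0)$ | $5_1$ |
| $9_1$ | $(11_2,12_0)$ | $(2_0,11_1)$ | $7_1$ |
| $10_1$ | $(3_0,0_1)$ | $(5_0,2_1)$ | $2_0$ |
| $11_1$ | $(6_0,4_1)$ | $(8_1,3_2)$ | $6_1$ |
| $12_1$ | $(1_0,0_1)$ | $(2_1,6_2)$ | $6_1$ |

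*Condition 1.* The group $G$ acts regularly on the pairs of each type. A pair of type $d\notin\{0_1,4_1\}$ is therefore covered by exactly two translates of $P$. A pair of type $d\in\{0_1,4_1\}$ is covered by one translate and by $R_d$. A pair $\{\infty_i,g\}$ is covered by exactly two translates. A pair $\{\infty_i,\infty_j\}$ is covered by the two partitions $R_d$.

*Condition 2.* The two partitions $R_d$ share a triple. Each $R_d$ meets each $tP$, because $tP$ covers a pair of type $d$. By translation, it remains to show that $P$ meets $tP$ for every $t\in\Delta$.

If $P$ covers $\{g,gd\}$ and $\{h,hd\}$, then $P$ and $hg^{-1}P$ both cover $\{h,hd\}$. The last column of the table thus deals with every $t\in\Delta$ except $6_0$, $5_0$ and $0_1$.

If $\{\infty_i,g,h\}\in P$, then $P$ and $hg^{-1}P$ both cover $\{\infty_i,h\}$. The three triples of this form give $hg^{-1}=6_0,\,5_0,\,0_1$ respectively. This proves the claim.

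### 2.2. Adjoining fifteen points

Now let $G=\mathbb Z_u\times\mathbb Z_3$, written additively, and let $a\in\mathbb Z_u$ have order at least $5$. Put
$$D=\{a_0,\ (2a)_0,\ (-a)_1,\ 0_1,\ a_1\}.$$
Let $\Gamma(u,a)$ be the $10$-regular graph on $G$ whose edges are the pairs $\{g,g+d\}$ with $d\in D$. A *triangle factor* of a graph is a partition of its vertex set into triangles.

**Lemma 4.** Suppose that the edges of the complement of $\Gamma(u,a)$ can be partitioned into $11$ triangle factors $F_1,\dots,F_{11}$ and a possibly empty family $\mathcal B$ of copies of $K_4$. Then an $E(u+5)$ exists.

*Proof.* The point set is $G\cup\{\infty_1,\dots,\infty_{15}\}$. For $g\in G$, let $P_g$ consist of the following triples.

(i) The translates by $g$, with the points $\infty_i$ fixed, of
$$\{(-a)_2,0_2,a_2\},\qquad\{\infty_{12},(-a)_0,a_0\},$$
$$\{\infty_{13},(2a)_0,a_1\},\qquad\{\infty_{14},0_0,0_1\},\qquad\{\infty_{15},(-2a)_0,(-a)_1\}.$$

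(ii) For $1\le i\le11$, the triple $(T\setminus\{g\})\cup\{\infty_i\}$, where $g\in T\in F_i$.

(iii) The triples $B\setminus\{g\}$, where $g\in B\in\mathcal B$.

Rules (ii) and (iii) are the point-deletion device used in [2]. Rule (i) is the new ingredient.

The triples in (i) contain $g$ and each of its ten neighbours in $\Gamma(u,a)$ exactly once. Those in (ii) and (iii) contain each other element of $G$ exactly once. So $P_g$ is a partition of the point set.

For $j=0,1,2$ define the triangle factor
$$F_{12+j}=\big\{\{x_j,\ x_{j+1},\ (x+a)_{j+2}\}:x\in\mathbb Z_u\big\}.$$
These three factors partition the edges with differences $0_1$, $a_1$, $(-a)_1$. More precisely:

$(*)$ For each $l\in\mathbb Z_3$, each of $F_{12},F_{13},F_{14}$ contains all edges from $\mathbb Z_u\times\{l\}$ to $\mathbb Z_u\times\{l+1\}$ of one of these three differences.

Let $E_1,\dots,E_{14}$ be an $E(5)$ on the points $\infty_1,\dots,\infty_{15}$, which exists by [2]. Put $R_i=F_i\cup E_i$. We check that the $3u+14$ partitions $P_g$ and $R_i$ form an $E(u+5)$.

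*Condition 1.* The following list accounts for every occurrence of every pair.

- A pair $\{\infty_i,\infty_j\}$ is covered twice by the $E(5)$.
- A pair $\{\infty_i,g\}$ with $i\le11$ is covered by $P_h$ for the two other vertices $h$ of the triangle of $F_i$ through $g$. For $i\ge12$ it lies in two translates of a triple in (i).
- An edge of a triangle $T\in F_i$, $i\le11$, is covered by $R_i$ and by $P_g$, where $g$ is the third vertex of $T$.
- An edge of $B\in\mathcal B$ is covered by $P_g$ for the two other vertices $g$ of $B$.
- Each of the differences $a_0$ and $(2a)_0$ occurs twice in (i). So an edge with such a difference is covered by two of the $P_g$.
- Each of the differences $(-a)_1$, $0_1$, $a_1$ occurs once in (i). So an edge with such a difference is covered by one $P_g$ and by one of $R_{12},R_{13},R_{14}$.

*Condition 2.* Any two of the $R_i$ meet inside the $E(5)$. By (ii), $P_g$ meets $R_1,\dots,R_{11}$. If $g=x_l$, the last three triples of (i) contain edges from $\mathbb Z_u\times\{l\}$ to $\mathbb Z_u\times\{l+1\}$ of all three differences $(-a)_1$, $0_1$, $a_1$. By $(*)$, $P_g$ meets $R_{12}$, $R_{13}$ and $R_{14}$.

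Finally, let $g\ne h$. If $\{g,h,z\}\in F_i$ with $i\le11$, then $P_g$ and $P_h$ both cover $\{\infty_i,z\}$. If $g,h\in B\in\mathcal B$, they both cover $B\setminus\{g,h\}$. Otherwise we may assume that $h=g+d$ with $d\in D$.

- If $d=a_0$, both cover $\{g+0_2,\,g+a_2\}$.
- For each other $d\in D$, the list in (i) contains a triple $\{\infty_i,y,y+d\}$. Both partitions then cover $\{\infty_i,\,g+y+d\}$. ∎

### 2.3. The cases q = 16 and q = 20

Say that $\{x_l,y_l\}$ has *pure difference* $\pm(y-x)$, and that $\{x_l,y_{l+1}\}$ has *mixed difference* $y-x$.

**The case $q=16$.** Take $u=11$ and $a=1$. The complement of $\Gamma(11,1)$ consists of the edges with pure differences $\pm3,\pm4,\pm5$ or mixed differences $2,\dots,9$. Let $F$ be the following partition of $G$:
$$
\begin{array}{lll}
\{1_0,5_1,8_1\}&\{0_0,2_1,6_1\}&\{7_0,10_1,4_1\}\\
\{9_1,3_2,6_2\}&\{1_1,4_2,8_2\}&\{7_1,0_2,5_2\}\\
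\{7_2,10_0,2_0\}&\{10_2,4_0,8_0\}&\{1_2,3_0,9_0\}\\
\{5_0,3_1,9_2\}&\{6_0,0_1,2_2\}.&
\end{array}
$$
Each of the first three rows gives the pure differences $\pm3,\pm4,\pm5$ once, for subscripts $1,2,0$ respectively. The mixed differences are as follows.

| subscripts | from the first three rows | from the last row |
|---|---|---|
| $0\to1$ | $4,7;\ 2,6;\ 3,8$ | $9;\ 5$ |
| $1\to2$ | $5,8;\ 3,7;\ 4,9$ | $6;\ 2$ |
| $2\to0$ | $3,6;\ 5,9;\ 2,8$ | $7;\ 4$ |

Each line contains $2,\dots,9$ exactly once. Hence the eleven triangle factors $F+t_0$, $t\in\mathbb Z_{11}$, partition the edges of the complement of $\Gamma(11,1)$. Lemma 4 with $\mathcal B=\emptyset$ gives an $E(16)$.

**The case $q=20$.** Take $u=15$ and $a=3$. The graph $\Gamma(15,3)$ uses the pure differences $\pm3,\pm6$ and the mixed differences $0,3,12$. Each remaining difference appears in exactly one line of the following table.

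| set | pure differences | mixed differences |
|---|---|---|
| $B=\{0_0,8_1,9_1,13_1\}$ | $\pm1,\pm4,\pm5$ | $8,9,13$ |
| $T_1=\{0_0,2_1,8_2\}$ | | $2,6,7$ |
| $T_2=\{0_0,1_1,14_1\}$ | $\pm2$ | $1,14$ |
| $T_3=\{0_0,4_1,11_1\}$ | $\pm7$ | $4,11$ |
| $H_1=\{0_0,5_1,10_2\}$ | | $5$ |
| $H_2=\{0_0,10_1,5_2\}$ | | $10$ |

Here $H_1$ and $H_2$ are subgroups of $G$. The distinct $G$-translates of these six sets partition the edges of the complement of $\Gamma(15,3)$.

Let $\mathcal B$ consist of the translates of $B$. The cosets of $H_1$ and of $H_2$ give two triangle factors.

Each $T_i$ is mapped bijectively onto $\mathbb Z_3$ by a homomorphism $G\to\mathbb Z_3$. For $T_1$ use $x_l\mapsto l$, and for $T_2$ and $T_3$ use $x_l\mapsto x\bmod3$. The translates of $T_i$ by the elements of one coset of the kernel form a triangle factor. So each $T_i$ gives three factors.

There are $2+9=11$ factors in all, and Lemma 4 gives an $E(20)$. This completes the proof of Theorem 1. ∎

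## 3. Proof of Theorem 2

The constructions identify field elements that differ by a root of unity. This device is familiar from Füredi's $K_{2,t+1}$-free graphs [5]. In part (b) we restrict the code to a Denniston arc [3], and we prove the one property of these arcs that we need.

### 3.1. Part (a)

Let $Q\equiv1\pmod3$ be a prime power, let $\omega\in\mathbb F_Q$ have multiplicative order $3$, and put $V=\mathbb F_Q^2$. The coordinates are the $Q+1$ one-dimensional subspaces $L$ of $V$. For each $L$, fix a linear form $\ell_L$ with kernel $L$. For $v\in V$ define the word
$$c(v)=\big(\ell_L(v)^3\big)_L .$$
Since $x^3-y^3=(x-y)(x-\omega y)(x-\omega^2y)$, we have
$$c(v)\text{ and }c(w)\text{ agree at }L\iff v-\omega^iw\in L\ \text{ for some }i\in\{0,1,2\}.\tag{2}$$

If $c(v)\neq c(w)$, the three vectors $v-\omega^iw$ are nonzero, so each lies in exactly one $L$. Thus distinct words agree in at most three coordinates.

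Now let $L_0,L_1,L_2$ be distinct coordinates. Three pairwise independent vectors in a plane satisfy a linear relation in which all coefficients are nonzero. We can therefore choose nonzero $d_i\in L_i$ with
$$d_0+\omega d_1+\omega^2d_2=0 .$$
Define $v$ and $w$ by $v-w=d_0$ and $v-\omega w=d_1$. They span $V$, so both are nonzero. The identity
$$(v-w)+\omega(v-\omega w)+\omega^2(v-\omega^2w)=0$$
gives $v-\omega^2w=d_2$. By (2), the agreement set of $c(v)$ and $c(w)$ is exactly $\{L_0,L_1,L_2\}$.

The symbols are the cubes in $\mathbb F_Q$, and there are $(Q+2)/3$ of them. Taking $Q=3q-2$ gives a $(q,4,3q-1)$-Armstrong code. ∎

### 3.2. Part (b)

We pass to a subcode that uses fewer symbols in each coordinate but still has every triple as an agreement set.

Let $Q=4s^2$, which is a power of $4$, and keep the notation of §3.1. Note that $\omega\in\mathbb F_4\subset\mathbb F_Q$. Let $A$ be an $\mathbb F_4$-subspace of $\mathbb F_Q$ with $|A|=4s$. Let $N$ be a quadratic form on $V$ that vanishes only at $0$, for example the norm form of $\mathbb F_{Q^2}/\mathbb F_Q$. Put
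$$U=\{v\in V:N(v)\in A\},\qquad C=\{c(v):v\in U\}.$$
By §3.1, distinct words of $C$ agree in at most three coordinates.

*Every triple is an agreement set in $C$.* Given three coordinates, take nonzero $v,w\in V$ as in §3.1. Since $|A|^2=4Q>Q$, the additive subgroups $N(v)^{-1}A$ and $N(w)^{-1}A$ of $\mathbb F_Q$ share a nonzero element. As $Q$ is even, this element is a square $t^2$. Then $N(tv)=t^2N(v)$ and $N(tw)=t^2N(w)$ lie in $A$, so $tv,tw\in U$. By (2), the words $c(tv)$ and $c(tw)$ have the required agreement set.

*Each coordinate uses exactly $q$ symbols.* Let $\mathrm{Tr}:\mathbb F_Q\to\mathbb F_2$ be the trace, and put
$$A^\perp=\{\beta\in\mathbb F_Q:\mathrm{Tr}(\alpha\beta)=0\text{ for all }\alpha\in A\}.$$
Then $|A^\perp|=Q/|A|=s$.

Fix $L$, and choose linear coordinates $(x,y)$ on $V$ with $\ell_L=y$. Write $N=ax^2+bxy+ey^2$. Since $N$ has no nontrivial zero, $a\neq0$. Also $b\ne0$, since otherwise $N$ would be the square of a linear form.

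For $y\ne0$, the substitution $x=byz/a$ turns the equation $N(x,y)=\alpha$ into
$$z^2+z=\frac{ae}{b^2}+\frac{a\alpha}{b^2y^2}.$$
This has a solution $z\in\mathbb F_Q$ if and only if the right side has trace $0$. It has no solution for $\alpha=0$, so $\mathrm{Tr}(ae/b^2)=1$. Therefore, for $y\ne0$,
$$y\in\ell_L(U)\iff \frac a{b^2y^2}\notin A^\perp .$$
The map $y\mapsto a/(b^2y^2)$ permutes $\mathbb F_Q^*$. So $\ell_L(U)$ has exactly $Q-s$ nonzero elements.

Since $N(\omega v)=\omega^2N(v)$ and $\omega^2A=A$, the set $\ell_L(U)$ is closed under multiplication by $\omega$. Hence coordinate $L$ takes exactly $(Q-s)/3+1=q$ values on $C$.

After relabelling the symbols separately in each coordinate, $C$ is a $(q,4,Q+1)$-Armstrong code. Finally, $Q+1=3q+s-2$. ∎

For example, $s=4$ gives $f(21,4)\ge65$.

### 3.3. The asymptotic statements

The upper bound for $k=4$ is known [6]. We rederive it from the following standard combination of shortening and the Plotkin bound, which we also need in §4.

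**Lemma 5.** Suppose a $(q,k,n)$-Armstrong code has $m$ words. Then $m^2\ge2\binom n{k-1}$, and for $0\le j\le k-1$,
$$(n-j)\Big(1-\frac{q^{j+1}}m\Big)\le(k-1-j)\,q.\tag{3}$$

*Proof.* Different agreement sets come from different pairs of words. So $\binom m2\ge\binom n{k-1}$, which gives the first inequality.

Some $M\ge m/q^j$ words agree on the first $j$ coordinates. Any two of them agree in at most $k-1-j$ of the other $n-j$ coordinates. By Cauchy–Schwarz, in each of those coordinates at least $M^2/q-M$ ordered pairs of distinct words among the $M$ agree. Hence
$$(n-j)(M^2/q-M)\le(k-1-j)M^2.$$
Multiplying by $q/M^2$ and using $M\ge m/q^j$ gives (3). ∎

Let $k=4$ and suppose that $n\ge3q$. Then $m^2\ge(3q-2)^3/3$, so $m\ge3q^{3/2}(1-O(1/q))$. For large $q$, inequality (3) with $j=0$ gives
$$n\le \frac{3q}{1-q/m}\le3q+\sqrt q+O(1).$$
Thus $f(q,4)\le 3q+\sqrt q+O(1)$.

For the lower bound, let $p$ be the largest prime with $p\equiv1\pmod3$ and $p\le3q-2$. By the prime number theorem for arithmetic progressions, $p=(3-o(1))q$. Part (a) and monotonicity give
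$$f(q,4)\ge f\big((p+2)/3,\,4\big)\ge p+1.$$
Hence $f(q,4)=(3+o(1))q$.

In part (b) we have $3q=4s^2-s+3<4s^2$. So $f(q,4)>3q+\frac{\sqrt3}2\sqrt q-2$ for infinitely many $q$. This completes the proof of Theorem 2. ∎

## 4. Proof of Theorem 3

**(a)** Put $Q=2q-1$ and $d=\lfloor k/2\rfloor$. Define $\mathcal P\subset\mathbb F_Q[X]$ as follows.

- If $k$ is odd, $\mathcal P$ is the set of polynomials of degree at most $d$.
- If $k$ is even, $\mathcal P$ is the set of monic polynomials of degree $d$.

Take the words $\big(g(x)^2\big)_{x\in\mathbb F_Q}$ for $g\in\mathcal P$. Their symbols are squares in $\mathbb F_Q$, and there are $(Q+1)/2=q$ of these.

In both cases $\deg(g^2-h^2)\le k-1$ for $g,h\in\mathcal P$. So distinct words agree in at most $k-1$ coordinates.

Given $S\subset\mathbb F_Q$ with $|S|=k-1$, write $S=S_1\sqcup S_2$ with $|S_1|=d$. Let $p_i=\prod_{\sigma\in S_i}(X-\sigma)$. Then $g=p_1+p_2$ and $h=p_1-p_2$ lie in $\mathcal P$, and $g^2-h^2=4p_1p_2$ vanishes exactly on $S$. So the words form a $(q,k,2q-1)$-Armstrong code.

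The asymptotic statement follows from monotonicity in $q$ and the prime number theorem.

**(b)** Fix $k\ge5$ and consider a $(q,k,n)$-Armstrong code with $m$ words. We may assume that $n\ge q$. By Lemma 5, $m=\Omega_k\big(q^{(k-1)/2}\big)$.

Take $j=\lceil(k-1)/2\rceil-2$. Then $j\ge0$ and $j+1<(k-1)/2$, so $q^{j+1}/m\to0$ as $q\to\infty$. Inequality (3) gives
$$n\le(k-1-j+o(1))q=\Big(\Big\lfloor\frac{k+3}2\Big\rfloor+o(1)\Big)q .$$

For $k=5$, write $n=cq$. We have just shown that $1\le c\le4+o(1)$. Lemma 5 gives $m\ge(1-o(1))c^2q^2/\sqrt{12}$. Inequality (3) with $j=1$ then yields
$$c-\frac{\sqrt{12}}c\le3+o(1).$$
The left side is increasing in $c$ and equals $3$ at $c=\gamma$. Hence $c\le\gamma+o(1)$. ∎

## 5. What remains open

The only undetermined value of $f(q,3)$ is now $f(4,3)\in\{10,11\}$, which we have not settled. For $k=4$, we do not know the value of the limit superior in Theorem 2. For $k\ge5$, a gap remains between the leading constants in Theorem 3.

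## References

1. A. Blokhuis, A. E. Brouwer and A. Sali, Note on the size of binary Armstrong codes, *Des. Codes Cryptogr.* 71 (2014).
2. Y. M. Chee, H. Zhang and X. Zhang, Complexity of dependencies in bounded domains, Armstrong codes, and generalizations, *IEEE Trans. Inform. Theory* 61 (2015); arXiv:1906.06070.
3. R. H. F. Denniston, Some maximal arcs in finite projective planes, *J. Combin. Theory* 6 (1969), 317–319.
4. A. D. Forbes, Group divisible designs with block size four and type $g^um^1$ – III, arXiv:1903.07064.
5. Z. Füredi, New asymptotics for bipartite Turán numbers, *J. Combin. Theory Ser. A* 75 (1996), 141–144.
6. G. O. H. Katona, A. Sali and K.-D. Schewe, Codes that attain minimum distance in every possible direction, *Cent. Eur. J. Math.* 6 (2008), 1–11.
7. A. Sali and L. Székely, On the existence of Armstrong instances with bounded domains, in *Foundations of Information and Knowledge Systems (FoIKS 2008)*, Lecture Notes in Comput. Sci. 4932, Springer, 2008.
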